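\documentclass[a4paper,11pt]{amsart}

\usepackage{lmodern,amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\setlist[itemize]{leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Var}{{\mathbb V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}

\title{A short proof of the normal law for the Stern sequence}
\author{Claude}
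\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the effective central limit theorem of Bettin, Drappeau and Spiegelhofer for the logarithm of the Stern sequence, and of their estimate for its complex moments. It rests on a single contraction inequality and uses no spectral theory. It also yields the rate of convergence of the moments which those authors had observed numerically.
\end{abstract}

\maketitle

\section{Introduction}

Stern's diatomic sequence~\cite{Stern} is determined by $s(0)=0$, $s(1)=1$ and
\begin{equation}\label{eq:stern}
s(2n)=s(n),\qquad s(2n+1)=s(n)+s(n+1)\qquad(n\geq1).
\end{equation}
Its terms fall naturally into rows, indexed by the sets $\I_N=\Z\cap[2^N,2^{N+1})$ for $N\geq0$:
$$ (1),\quad (1,2),\quad (1,3,2,3),\quad (1,4,3,5,2,5,3,4),\quad\dotsc $$
These rows list the denominators on the successive levels of the Calkin--Wilf tree~\cite{CW}. We write $\bS_N=s(n)$, where $n$ is uniformly distributed in $\I_N$.

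Lansing~\cite{Lansing} asked how the values in a row are distributed. Bacher~\cite{Bacher} estimated the mean of $\log\bS_N$, and Bettin, Drappeau and Spiegelhofer~\cite[Theorem~1.1]{BDS} proved that $\log\bS_N$ is asymptotically normal. The purpose of this paper is to give a short proof of their theorem, in the following slightly sharper form.

\begin{theorem}\label{th:clt}
There are constants $\alpha,\sigma>0$ such that, for all $K>0$, $N\geq1$ and real $t$ with $|t|\leq KN^{1/6}$,
\begin{equation}\label{eq:clt}
\PP\bigg[\frac{\log\bS_N-\alpha N}{\sigma\sqrt N}\leq t\bigg]
=\int_{-\infty}^t\frac{\e^{-v^2/2}\dd v}{\sqrt{2\pi}}+O_K\bigg(\frac{(1+t^2)\e^{-t^2/2}}{\sqrt N}\bigg).
\end{equation}
Furthermore, there are real constants $\nu_1,\nu_2$ such that
\begin{equation}\label{eq:meanvar}
\E[\log\bS_N]=\alpha N+\nu_1+O(2^{-N}),\qquad
\Var[\log\bS_N]=\sigma^2N+\nu_2+O(N2^{-N}).
\end{equation}
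\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item In~\cite{BDS} the error terms in~\eqref{eq:meanvar} are $O(\theta^N)$ and $O(N\theta^N)$, for an unspecified $\theta<1$. For the mean, the error term $O(2^{-N})$ is due to Bacher.
\item Beyond basic calculus, probability and complex analysis, the only result quoted in the proof is Esseen's smoothing inequality, stated in~\eqref{eq:esseen}.
\end{itemize}
\end{remark}

As in~\cite{BDS}, the theorem is deduced from an estimate for small complex moments.

\begin{theorem}\label{th:moments}
There are holomorphic functions $U$, $V$ and $R_N$ $(N\geq0)$ on the disc $|\tau|<\frac19$ such that
\begin{equation}\label{eq:moments}
\E[\bS_N^\tau]=\exp\{NU(\tau)+V(\tau)+R_N(\tau)\},\qquad |R_N(\tau)|\leq18|\tau|\big(\tfrac12+3|\tau|\big)^N.
\end{equation}
Moreover, $U'(0)\geq\frac14$ and $U''(0)\geq\frac1{144}$.
\end{theorem}

For $|\tau|\leq\eta<\frac19$ we have $\e^{R_N(\tau)}=1+O(\theta^N)$ with $\theta=\frac12+3\eta$, which gives~\cite[Theorem~1.2]{BDS}. In particular, every $\theta>\frac12$ is allowed once $\eta$ is small enough. This was suggested on experimental grounds at the end of the introduction of~\cite{BDS}.

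\section{Overview}

The proof in~\cite{BDS} uses Minkowski's question-mark function to express $s(n)$ through orbits of the Gauss map. The generating series of the moments is then continued meromorphically, by perturbation theory for a two-parameter family of compact operators. Its dominant pole gives $U$, and the positivity of $\sigma$ is obtained by way of a cohomological equation. Estimates of the type~\eqref{eq:clt} also belong to the general theory of random matrix products, where they rest on the spectral gap method of Le~Page~\cite{LePage}; see Xiao, Grama and Liu~\cite{XGL}.

We work instead with the inverse branches of the Farey map and the associated averaging operator on $[0,1]$,
$$ p(x)=\frac x{1+x},\qquad q(x)=\frac1{1+x},\qquad \LL f=\tfrac12(f\circ p+f\circ q). $$
This operator is deliberately avoided in~\cite[Section~6]{BDS}, because the fixed point $0$ of $p$ is neutral. That causes no trouble if functions are measured by their total variation. Indeed, $p$ and $q$ map $[0,1]$ monotonically onto $[0,\frac12]$ and $[\frac12,1]$, so for every $f\in C^1[0,1]$,
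\begin{equation}\label{eq:half}
\int_0^1|(\LL f)'|\leq\frac12\int_0^{1/2}|f'|+\frac12\int_{1/2}^1|f'|=\frac12\int_0^1|f'|.
\end{equation}
We use this to show directly that the ratio $\E[\bS_{N+1}^\tau]/\E[\bS_N^\tau]$ converges geometrically. The functions $U$ and $V$ then arise as a uniform limit and a uniformly convergent series.

The ingredients have earlier sources. The recurrence~\eqref{eq:recF} below appears in the work of Fiala and Kleban~\cite{FK} on the number-theoretic spin chain, where the auxiliary variable $x$ is credited to Zagier. Measuring transfer operators by variation goes back to Lasota and Yorke~\cite{LY}, and Prellberg and Slawny~\cite{PS} used bounded variation for maps with a neutral fixed point. Rugh~\cite{Rugh} and Dubois~\cite{Dubois} replace perturbation theory by a projective contraction for complex weights; Proposition~\ref{prop:contr} is an elementary instance of that idea, which needs no cones. Keeping a ratio of partition functions inside an invariant region is also a standard way to show that they do not vanish; see~\cite{SS}. Finally, the passage from~\eqref{eq:moments} to~\eqref{eq:clt} is Cram\'er's change of measure, as used by Hwang~\cite{Hwang}. We include it for completeness.

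\subsection{\texorpdfstring{The constants $\alpha$ and $\sigma$}{The constants}}

Let $\mu$ be the non-atomic probability measure on $[0,1]$ whose distribution function is the question-mark function. It plays no part in our proofs of Theorems~\ref{th:clt} and~\ref{th:moments}, but the recurrences used there also identify the constants in terms of $\mu$.

\begin{proposition}\label{prop:constants}
We have
$$ \alpha=\int_0^1\log(1+x)\dd\mu(x),\qquad
\sigma^2=\frac14\int_0^1\bigg(\int_0^1\log\frac{1+xy}{x+y}\dd\mu(y)\bigg)^2\dd\mu(x). $$
\end{proposition}

The first formula is part of~\cite[Theorem~2.1]{BDS}, which also gives a different integral for $\sigma^2$.

\subsection{Outline of the proof}

In Section~\ref{sec:rec} we obtain recurrences for the moments, and read off from them that the mean and the variance grow at least linearly. Section~\ref{sec:contr} contains the contraction inequality. Theorems~\ref{th:moments} and~\ref{th:clt} are proved in Sections~\ref{sec:moments} and~\ref{sec:clt}. Section~\ref{sec:constants}, on which nothing else depends, proves Proposition~\ref{prop:constants}.

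\section{Recurrences for the moments}\label{sec:rec}

For $n$ uniform in $\I_N$ and $x\in[0,1]$, put
$$ (a_N,b_N)=(s(n),s(n+1)),\qquad X_N(x)=\log(a_N+xb_N), $$
so that $X_N(0)=\log\bS_N$.

\begin{lemma}\label{lem:mix}
The pairs $(a_N,b_N)$ and $(b_N,a_N)$ have the same law. The law of $X_{N+1}(x)-\log(1+x)$ is the average of the laws of $X_N(p(x))$ and $X_N(q(x))$.
\end{lemma}

\begin{proof}
By~\eqref{eq:stern}, the pair at level $N+1$ is obtained from the pair $(a,b)$ at level $N$ by choosing $(a,a+b)$ or $(a+b,b)$ with an independent fair coin. This rule commutes in law with exchanging the coordinates, and $(a_0,b_0)=(1,1)$. This gives the first claim. The second follows from the first and the identities
\[ a+x(a+b)=(1+x)\big(a+p(x)b\big),\qquad (a+b)+xb=(1+x)\big(b+q(x)a\big).\qedhere \]
\end{proof}

For $\tau\in\C$, define
$$ F_N(x)=\E[\e^{\tau X_N(x)}],\qquad m_N(x)=\E[X_N(x)],\qquad v_N(x)=\Var[X_N(x)], $$
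and let $d_N=m_N\circ q-m_N\circ p$. The variance of a mixture is the mean of the variances plus the variance of the means. Hence Lemma~\ref{lem:mix} gives
\begin{align}
F_{N+1}(x)&=(1+x)^\tau\,\LL F_N(x),\label{eq:recF}\\
m_{N+1}(x)&=\LL m_N(x)+\log(1+x),\label{eq:recm}\\
v_{N+1}(x)&=\LL v_N(x)+\tfrac14d_N(x)^2.\label{eq:recv}
\end{align}

\begin{proposition}\label{prop:lower}
For $N\geq1$ we have $\E[\log\bS_N]\geq N/4$ and $\Var[\log\bS_N]\geq(N-1)/144$.
\end{proposition}

\begin{proof}
By the symmetry in Lemma~\ref{lem:mix},
$$ m_N'(x)=\E\Big[\frac{b_N}{a_N+xb_N}\Big]\geq\E\Big[\frac{b_N}{a_N+b_N}\Big]=\frac12,
\qquad\text{so}\qquad d_N(x)\geq\frac12\cdot\frac{1-x}{1+x}. $$
Thus $m_{N+1}(0)=m_N(0)+\frac12d_N(0)\geq m_N(0)+\frac14$, which proves the first bound.

Next let $c_N=\min_{[0,1]}\LL v_N$ and $\phi(x)=(\frac{1-x}{1+x})^2$. By~\eqref{eq:recv} we have $v_{N+1}\geq c_N+\phi/16$. Since $\phi$ is convex and $p+q=1$, we have $\LL\phi\geq\phi(\frac12)=\frac19$. Therefore $c_{N+1}\geq c_N+\frac1{144}$, and $v_{N+1}(0)\geq c_N\geq N/144$.
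\end{proof}

\section{Properties of the normalized recurrence}\label{sec:contr}

\subsection{Definitions}

Let $\cE$ be the space of $C^1$ functions $f:[0,1]\to\C$ with $f(0)=0$. For $f\in\cE$, put
$$ \|f\|=\int_0^1|f'|,\qquad Df=2\LL f-f(1). $$
Then $Df\in\cE$, and for $f,g\in\cE$ we have
\begin{equation}\label{eq:norm}
|f(1)|\leq\|f\|,\qquad \|Df\|\leq\|f\|,\qquad \|fg\|\leq\|f\|\,\|g\|.
\end{equation}
The first inequality is clear, and the second is~\eqref{eq:half}. For the third, set $\hat f(x)=\int_0^x|f'|$ and integrate the inequality $|(fg)'|\leq(\hat f\hat g)'$.

Fix $\tau$ with $r:=|\tau|<\frac19$, and let $u_0(x)=(1+x)^\tau-1$. Since $|u_0'|\leq r$, we have $\|u_0\|\leq r$. So multiplication by $1+u_0$ increases norms in $\cE$ by a factor of at most $1+r$. On the ball $\cB=\{f\in\cE:\|f\|\leq3r\}$, define $T:\cB\to\cE$ by
$$ T(f)=u_0+(1+u_0)\frac{Df}{2+f(1)}. $$
This is the recurrence~\eqref{eq:recF} with the value at $0$ factored out. Indeed, $\LL(1+f)=1+\frac12f(1)+\frac12Df$, so that
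\begin{equation}\label{eq:factor}
(1+u_0)\,\LL(1+f)=\big(1+\tfrac12f(1)\big)\big(1+T(f)\big).
\end{equation}

\subsection{The contraction}

\begin{proposition}\label{prop:contr}
Let $\kappa=\frac12+3r$. Then $T(\cB)\subset\cB$, and $\|T(f)-T(g)\|\leq\kappa\|f-g\|$ for all $f,g\in\cB$.
\end{proposition}

\begin{proof}
For $f\in\cB$ we have $|2+f(1)|\geq2-3r\geq\frac53$. Hence $\|T(f)\|\leq r+\frac{10}9\cdot\frac35\cdot3r=3r$. For $f,g\in\cB$, write
$$ T(f)-T(g)=(1+u_0)\bigg(\frac{D(f-g)}{2+f(1)}-\frac{(f(1)-g(1))\,Dg}{(2+f(1))(2+g(1))}\bigg). $$
By~\eqref{eq:norm},
$$ \|T(f)-T(g)\|\leq(1+r)\Big(\frac1{2-3r}+\frac{3r}{(2-3r)^2}\Big)\|f-g\|=\frac{2(1+r)}{(2-3r)^2}\|f-g\|. $$
The last fraction is at most $\kappa$, because $\kappa(2-3r)^2-2(1+r)=r(4-\frac{63}2r+27r^2)\geq0$.
\end{proof}

\section{Proof of Theorem~\ref{th:moments}}\label{sec:moments}

Let $M_N=\E[\bS_N^\tau]=F_N(0)$, and define $u_{N+1}=T(u_N)\in\cB$ for $N\geq0$. We have $M_0=1$ and $F_0=1+u_0$. By~\eqref{eq:recF}, \eqref{eq:factor} and induction,
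$$ F_N=M_N\,(1+u_N),\qquad M_{N+1}=M_N\big(1+\tfrac12u_N(1)\big). $$
Since $|u_N(1)|\leq\frac13$, the entire function $\tau\mapsto M_N$ has no zero in the disc $|\tau|<\frac19$, and the principal logarithm
$$ \ell_N(\tau)=\log(M_{N+1}/M_N)=\log\big(1+\tfrac12u_N(1)\big) $$
is holomorphic there. It is real for real $\tau$, and it vanishes at $0$.

As $u_0=T(0)$, Proposition~\ref{prop:contr} gives $\|u_{N+1}-u_N\|\leq r\kappa^{N+1}$. The function $\log(1+\zeta/2)$ is $\frac35$-Lipschitz on $|\zeta|\leq\frac13$, and $\kappa\leq\frac56$, so
$$ |\ell_{N+1}-\ell_N|\leq\tfrac12r\kappa^N. $$
Therefore $\ell_N$ converges uniformly to a holomorphic function $U$, and $|\ell_N-U|\leq3r\kappa^N$. The series
$$ V=\sum_{k\geq0}(\ell_k-U),\qquad R_N=-\sum_{k\geq N}(\ell_k-U) $$
also converge uniformly, and $|R_N|\leq18r\kappa^N$. Since $M_N=\exp\sum_{k<N}\ell_k$, this proves~\eqref{eq:moments}.

On the circle $|\tau|=1/(10N)$, the bound in~\eqref{eq:moments} gives $R_N\ll2^{-N}/N$. Cauchy's inequalities then give $R_N'(0)\ll2^{-N}$ and $R_N''(0)\ll N2^{-N}$. The mean and the variance of $\log\bS_N$ are the first two derivatives of $\log M_N$ at $0$. Hence~\eqref{eq:meanvar} holds with
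$$ \alpha=U'(0),\qquad\sigma^2=U''(0),\qquad\nu_1=V'(0),\qquad\nu_2=V''(0). $$
Comparison with Proposition~\ref{prop:lower} yields $U'(0)\geq\frac14$ and $U''(0)\geq\frac1{144}$. \qed

\section{Proof of Theorem~\ref{th:clt}}\label{sec:clt}

It remains to prove~\eqref{eq:clt}. Let $G$ be a standard normal variable. Esseen's inequality~\cite[Chapter~V, \S1]{Petrov} states that, for any real random variable $Z$ with characteristic function $\varphi$, any interval $I\subset\R$ and any $H>0$,
\begin{equation}\label{eq:esseen}
\big|\PP[Z\in I]-\PP[G\in I]\big|\ll\int_{-H}^H\big|\varphi(y)-\e^{-y^2/2}\big|\frac{\dd y}{|y|}+\frac1H,
\end{equation}
with an absolute implied constant.

Let $Y=(\log\bS_N-\alpha N)/(\sigma\sqrt N)$. For $|z|\leq\sigma\sqrt N/10$ and $\tau=z/(\sigma\sqrt N)$, Theorem~\ref{th:moments} reads
$$ \E[\e^{zY}]=\e^{z^2/2+\Delta(z)},\qquad
\Delta(z)=N\big(U(\tau)-\alpha\tau-\tfrac12\sigma^2\tau^2\big)+V(\tau)+R_N(\tau). $$
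For $|\tau|\leq\frac1{10}$ we have $U'(\tau)-\alpha-\sigma^2\tau\ll|\tau|^2$, and $V'(\tau)+R_N'(\tau)\ll1$ by Cauchy's inequalities. So there is an absolute constant $C>0$ with
\begin{equation}\label{eq:Delta}
\Delta(0)=0,\qquad|\Delta'(z)|\leq C(1+|z|^2)/\sqrt N.
\end{equation}

Let $|t|\leq KN^{1/6}$ and $\ee=(1+t^2)/\sqrt N$. From now on, implied constants may depend on $K$. The claim is trivial for bounded $N$, so we may assume that $|t|\leq\sigma\sqrt N/20$ and $C\ee\leq1$. Note that $\Delta(t)\ll|t|\ee\ll1$.

Consider the probability measure $\dd\QQ=\e^{tY-t^2/2-\Delta(t)}\dd\PP$. Under $\QQ$, the variable $Z=Y-t$ has characteristic function
$$ \varphi(y)=\e^{-y^2/2+\zeta},\qquad\zeta=\Delta(t+iy)-\Delta(t), $$
for $|y|\leq H:=\min(\frac\sigma{20},\frac1{4C})\sqrt N$. By~\eqref{eq:Delta} we have $|\zeta|\leq C|y|(\ee+y^2/\sqrt N)$. This is at most $C\ee|y|(1+y^2)$, and also at most $|y|+y^2/4$. Using $|\e^\zeta-1|\leq|\zeta|\e^{|\zeta|}$, we get
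$$ \big|\varphi(y)-\e^{-y^2/2}\big|\leq C\ee|y|(1+y^2)\,\e^{|y|-y^2/4}. $$
Hence~\eqref{eq:esseen} gives $\QQ[Z\in I]=\PP[G\in I]+O(\ee)$, uniformly over intervals $I$.

Let $J=(0,\infty)$ if $t\geq0$, and $J=(-\infty,0]$ if $t<0$. The function $h(x)=\e^{-tx}\mathbf 1_J(x)$ takes values in $[0,1]$, and each set $\{h>\lambda\}$ is an interval. Integrating over $\lambda\in(0,1)$, we find that $\E_\QQ[h(Z)]=\E[h(G)]+O(\ee)$. Moreover $\e^{\Delta(t)}=1+O(|t|\ee)$ and $|t|\,\E[h(G)]\leq1$. Therefore
\begin{align*}
\PP[Y-t\in J]&=\e^{-t^2/2+\Delta(t)}\,\E_\QQ[h(Z)]\\
&=\e^{-t^2/2}\big(\E[h(G)]+O(\ee)\big)=\PP[G-t\in J]+O(\ee\,\e^{-t^2/2}).
\end{align*}
This is~\eqref{eq:clt}, after passing to complements if $t\geq0$. \qed

\section{\texorpdfstring{The mean-value $\alpha$ and the variance $\sigma^2$}{The mean-value and the variance}}\label{sec:constants}

We now prove Proposition~\ref{prop:constants}. The classical relations $?(p(x))=\frac12\,?(x)$ and $?(1-x)=1-{?(x)}$ show that $\int\LL f\dd\mu=\int f\dd\mu$ for continuous $f$. Integrating~\eqref{eq:recm} and~\eqref{eq:recv}, we obtain
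\begin{equation}\label{eq:integrated}
\int m_N\dd\mu=(N+1)\int\log(1+x)\dd\mu(x),\qquad\int v_N\dd\mu=\frac14\sum_{k<N}\int d_k^2\dd\mu.
\end{equation}
By induction $b_N\leq(N+1)a_N$, so that $0\leq X_N(x)-X_N(0)\leq\log(N+2)$. Together with~\eqref{eq:meanvar}, this shows that $m_N/N\to\alpha$ and $v_N/N\to\sigma^2$ uniformly on $[0,1]$. The formula for $\alpha$ follows.

For the variance, let $y_N=a_N/(a_N+b_N)$. At the next level this becomes $p(y_N)$ or $q(1-y_N)$ with equal probability, and $1-y_N$ has the same law as $y_N$. So $\E[f(y_N)]=\LL^Nf(\frac12)$ for $f\in C^1[0,1]$. This tends to $\int f\dd\mu$, since $\LL^Nf$ has that integral and its variation tends to $0$ by~\eqref{eq:half}. In particular, for $x>0$,
$$ d_N(x)=\E\Big[\log\frac{1+xy_N}{x+y_N}\Big]\longrightarrow\int_0^1\log\frac{1+xy}{x+y}\dd\mu(y). $$
Finally, as $m_N$ is increasing, we have $0\leq d_N(x)\leq d_N(0)=2(m_{N+1}(0)-m_N(0))\ll1$. Dominated convergence and~\eqref{eq:integrated} give the formula for $\sigma^2$. \qed

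\end{document}
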